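\documentclass[11pt, conference]{IEEEtran}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]

\begin{document}

\title{A Counting Proof for Partial Secrecy}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
A source is sent losslessly over a public channel with the help of a limited secret key, while an eavesdropper predicts each source symbol from the transmission and the symbols before it. Cuff determined the tradeoff among key rate, communication rate, and the distortion that can be forced on the eavesdropper. The known achievability arguments show that the eavesdropper's posterior distribution is close to the output of a memoryless channel.

We give a short proof that never examines the posterior. Typical sequences are packed greedily into bins of equal size, and the key rotates each bin. Secrecy follows by counting the sequences that one strategy can predict well. The code is deterministic, and its analysis needs only the weak law of large numbers and Markov's inequality.
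\end{abstract}

\section{Introduction}
\label{section introduction}

One of the oldest ciphers places the alphabet around a circle and moves each letter forward by a secret number of steps. Applied to a single letter with a uniformly random shift, it leaks nothing. Shannon \cite{Shannon49} showed that such perfect secrecy is expensive, because the key must have at least the entropy of the message. With a shorter key something must leak, and the designer's task is to decide what.

A natural way to use a short key is to arrange the possible messages on many small circles and to shift within each one. The eavesdropper then learns which circle holds the message. In this paper we show that a greedy choice of circles is optimal for the secrecy problem posed by Cuff \cite{Cuff10}. This gives an elementary proof of the main theorem of that work.

\section{Partial Secrecy}

Imperfect secrecy is traditionally quantified by equivocation, as in Wyner's wire-tap channel \cite{Wyner75}. Yamamoto \cite{Yamamoto97} instead measured the distortion of the eavesdropper's best reconstruction. By that measure, a key of vanishing rate already does as well as a one-time pad \cite{SchielerCuff12}. Cuff \cite{Cuff10} obtained a nontrivial tradeoff by disclosing the past of the source to the eavesdropper.

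The converse in \cite{Cuff10} is short, and the difficulty lies in achievability. The scheme outlined there reveals a codeword $U^n$ and encrypts the rest of the description. It relies on channel synthesis \cite{Cuff08} to make $X^n$ look, in total variation, like the output of a memoryless channel with input $U^n$. Schieler and Cuff \cite{SchielerCuff14} give a complete proof, for a more general problem, using a stochastic likelihood encoder and a soft covering lemma.

A lighter route comes from \cite{SchielerCuff13}, where ordinary good source codes are shown to approximate the same memoryless channel in normalized relative entropy. The chain rule and Pinsker's inequality convert a bound of that kind into a bound on causal distortion, as is done in \cite{SSCP12}. This is the simplest earlier approach known to us. It still needs a covering theorem to supply the codebook, a second code for the encrypted part, an estimate of relative entropy, and a change of distribution in the payoff.

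Our proof has no random codebook, covering lemma, or approximation of distributions. A single greedy step produces the whole code, and a single count bounds the distortion.

The ingredients have precedents. Padding the position of a typical sequence within a bin is the cipher used by Schieler and Cuff in \cite[Sec.~III]{SchielerCuff14} and \cite{SchielerCuff16}, with cyclic-shift orbits or random sets as bins, against eavesdroppers who do not see the past. Taking a maximal family of disjoint subsets of conditionally typical sets is Feinstein's method \cite{Feinstein54}, which Csisz\'ar and K\"orner \cite{CsiszarKorner} also apply to source coding. Our exponential estimate is the Hoeffding--Azuma argument \cite{Hoeffding63,Azuma67}, and the scarcity of easily predicted sequences is a known principle of sequential prediction \cite{KVV05}. The contribution here is to combine these into a direct proof. The theorem and the converse argument are Cuff's.

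\section{Problem Statement}

The source $X^n$ is i.i.d.\ with distribution $p_0(x)$ on a finite alphabet ${\cal X}$. Rates are nonnegative and measured in bits, and $[a]$ denotes $\{1,\dots,\lceil a \rceil\}$. The key $\omega$ is uniform on $[2^{nR_0}]$ and independent of $X^n$. An $(R_0,R,n)$ code is a pair of maps
\begin{eqnarray*}
f & : & {\cal X}^n \times [2^{nR_0}] \to [2^{nR}], \\
g & : & [2^{nR}] \times [2^{nR_0}] \to {\cal X}^n,
\end{eqnarray*}
which produce the message $I = f(X^n,\omega)$ and the reconstruction $\hat{X}^n = g(I,\omega)$. Either map may use private randomness.

Let $d : {\cal X} \times {\cal Z} \to \mathbb{R}$ be a bounded distortion function. If ${\cal Z}$ is infinite, minima are read as infima. A {\em strategy} $\sigma$ for the eavesdropper is a list of functions $\sigma_q(i,x^{q-1}) \in {\cal Z}$, $q = 1,\dots,n$. Its average distortion is
\begin{equation*}
d_\sigma(i,x^n) \triangleq \frac{1}{n} \sum_{q=1}^n d\big(x_q,\sigma_q(i,x^{q-1})\big).
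\end{equation*}

The triple $(R_0,R,D)$ is {\em achievable} if there are $(R_0,R,n)$ codes, $n=1,2,\dots$, such that
\begin{eqnarray*}
\mathbf{P}(\hat{X}^n \neq X^n) & \to & 0, \\
\min_\sigma \mathbf{E} \, d_\sigma(I,X^n) & \geq & D \quad \mbox{for all } n.
\end{eqnarray*}
Each $\sigma_q$ affects only one term of the sum, so this agrees with the term-by-term minimization in \cite{Cuff10}. The region ${\cal S}$ is the closure of the set of achievable triples.

\section{Main Result}

Let ${\cal S}_0$ be the set of triples $(R_0,R,D)$ for which some distribution $p_0(x)p(u|x)$, with $U$ taking finitely many values, satisfies
\begin{eqnarray*}
R_0 & \geq & H(X|U), \\
R & \geq & H(X), \\
D & \leq & \min_{z(u)} \mathbf{E} \, d(X,z(U)).
\end{eqnarray*}

\begin{theorem}[Cuff \cite{Cuff10}]
\label{theorem main result}
\begin{equation*}
{\cal S} = {\cal S}_0.
\end{equation*}
\end{theorem}

We prove the converse for randomized codes and achievability with deterministic ones. Shifting $d$ or scaling it by a positive constant changes both regions in the same way, so we assume $0 \leq d \leq 1$.

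\section{Converse}
\label{section converse}

\begin{IEEEproof}
We show that ${\cal S} \subset {\cal S}_0$, following \cite{Cuff10}. Take codes that achieve $(R_0,R,D)$, and put
\begin{equation*}
\epsilon_n = 2/n + \mathbf{P}(\hat{X}^n \neq X^n) \log |{\cal X}|.
\end{equation*}
Fano's inequality gives $H(X^n|I,\omega) \leq n\epsilon_n - 1$. Let $Q$ be uniform on $[n]$ and independent of everything else, and set $X = X_Q$ and $U = (Q,I,X^{Q-1})$. Then $X \sim p_0$, and
\begin{align*}
nH(X) & = H(X^n|\omega) \\
& \leq H(I) + H(X^n|I,\omega) \leq n(R+\epsilon_n), \\
nH(X|U) & = H(X^n|I) \\
& \leq H(\omega) + H(X^n|I,\omega) \leq n(R_0+\epsilon_n).
\end{align*}
A function $z(u)$ is the same thing as a strategy $\sigma$, and $\mathbf{E} \, d(X,z(U)) = \mathbf{E} \, d_\sigma(I,X^n)$. Therefore $(R_0+\epsilon_n,R+\epsilon_n,D) \in {\cal S}_0$.

Since $\epsilon_n \to 0$, it remains to check that ${\cal S}_0$ is closed. As $r$ ranges over the distributions on ${\cal X}$, the points
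\begin{equation*}
\Big( r, \; H(r), \; \min_z \sum_x r(x) d(x,z) \Big)
\end{equation*}
form a compact subset of a Euclidean space, so their convex hull ${\cal C}$ is compact. Choosing $U$ amounts to writing $p_0$ as a mixture of distributions $r = p(\cdot|u)$. The attainable pairs $\big(H(X|U), \min_{z(u)} \mathbf{E} \, d(X,z(U))\big)$ are thus the pairs $(a,b)$ with $(p_0,a,b) \in {\cal C}$. They form a compact set, and hence ${\cal S}_0$ is closed.\footnote{The mean of any random point of ${\cal C}$ lies in ${\cal C}$, so allowing $U$ to take infinitely many values would not enlarge ${\cal S}_0$.}
\end{IEEEproof}

\section{Achievability}
\label{section achievability}

\begin{IEEEproof}
We show that ${\cal S} \supset {\cal S}_0$. Fix $p(u|x)$, discard any $u$ of probability zero, and write
\begin{gather*}
H = H(X), \qquad h = H(X|U), \\
\phi(u) = \min_z \mathbf{E}[d(X,z) \,|\, U=u], \\
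D_0 = \mathbf{E} \, \phi(U) = \min_{z(u)} \mathbf{E} \, d(X,z(U)).
\end{gather*}
Let $0 < t \leq 1$ and $\epsilon = t^2/6$. Since ${\cal S}$ is closed and $t$ is arbitrary, it suffices to achieve $(R_0,R,D_0-4t)$ whenever $R_0 \geq h$ and $R \geq H+\epsilon$.

Let ${\cal T}(u^n)$ be the set of sequences $x^n$ for which
\begin{gather}
2^{-n(H+\epsilon)} \leq p_0(x^n) \leq 2^{-n(H-\epsilon)}, \label{eq source} \\
2^{-n(h+\epsilon)} \leq p(x^n|u^n) \leq 2^{-n(h-\epsilon)}, \label{eq conditional} \\
\frac{1}{n} \sum_{q=1}^n \phi(u_q) \geq D_0 - \epsilon, \label{eq value}
\end{gather}
where the distributions are products. The set is empty if $u^n$ violates \eqref{eq value}. For i.i.d.\ pairs $(U_q,X_q)$, the weak law of large numbers gives
\begin{equation*}
\delta_n \triangleq \mathbf{P}\big(X^n \notin {\cal T}(U^n)\big) \to 0.
\end{equation*}

\smallskip
{\em The code.} Let $K = \lceil 2^{n(h-2\epsilon)} \rceil$. As long as some ${\cal T}(u^n)$ contains $K$ sequences not yet used, make $K$ of them into a {\em bin}. Let ${\cal A}$ be the union of the bins. When the process stops, each ${\cal T}(u^n)$ has at most $K-1 < 2^{n(h-2\epsilon)}$ sequences outside ${\cal A}$. By \eqref{eq conditional}, their total probability given $u^n$ is at most $2^{-n\epsilon}$. Averaging over $u^n$,
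\begin{equation}
\mathbf{P}(X^n \notin {\cal A}) \leq \delta_n + 2^{-n\epsilon}. \label{eq error}
\end{equation}
Take $n$ large enough that $\delta_n + 3 \cdot 2^{-n\epsilon} \leq t$. In particular, ${\cal A}$ is nonempty.

Let $\pi$ be a permutation of ${\cal A}$ whose cycles are the bins. Encrypt and decrypt by
\begin{equation*}
I = \pi^{\omega}(X^n), \qquad \hat{X}^n = \pi^{-\omega}(I),
\end{equation*}
sending a fixed element of ${\cal A}$ if $X^n \notin {\cal A}$. By \eqref{eq source} there are $|{\cal A}| \leq 2^{n(H+\epsilon)} \leq 2^{nR}$ messages, and by \eqref{eq error} the error probability tends to zero.

The key has $N \geq K$ values, of which at most $\lceil N/K \rceil \leq 2N/K$ share a residue modulo $K$. So for $x^n \in {\cal A}$,
\begin{equation}
\mathbf{P}(I = i \,|\, X^n = x^n) \leq 2/K, \label{eq pad}
\end{equation}
and this probability is zero unless $x^n$ is in the bin of $i$.

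\smallskip
{\em The count.} Fix a strategy $\sigma$ and a message $i$. Call a sequence $x^n$ in the bin of $i$ {\em easy for $i$} if $d_\sigma(i,x^n) \leq D_0 - 3t$. We claim that at most $2^{n(h-5\epsilon)}$ sequences are easy for $i$.

Choose $u^n$ such that ${\cal T}(u^n)$ contains the bin. Draw $\tilde{X}^n$ from the product distribution $p(\cdot|u^n)$, and put
\begin{equation*}
Y_q = \phi(u_q) - d\big(\tilde{X}_q,\sigma_q(i,\tilde{X}^{q-1})\big).
\end{equation*}
Then $|Y_q| \leq 1$, and $\mathbf{E}[Y_q|\tilde{X}^{q-1}] \leq 0$ by the definition of $\phi$. Since $e^y \leq 1+y+y^2$ for $|y| \leq 1$,
\begin{equation*}
\mathbf{E}\big[e^{tY_q} \,\big|\, \tilde{X}^{q-1}\big] \leq 1+t^2 \leq e^{t^2}.
\end{equation*}
Iterating gives $\mathbf{E} \, e^{t\sum_q Y_q} \leq e^{nt^2}$, and Markov's inequality yields
\begin{equation*}
\mathbf{P}\Big(\sum_{q=1}^n Y_q \geq 2nt\Big) \leq e^{-nt^2} \leq 2^{-6n\epsilon}.
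\end{equation*}
By \eqref{eq value}, every easy sequence has $\sum_q Y_q \geq n(3t-\epsilon) \geq 2nt$. By \eqref{eq conditional}, each has probability at least $2^{-n(h+\epsilon)}$. This proves the claim.

\smallskip
{\em The distortion.} Sum $p_0(x^n) \, \mathbf{P}(I=i|X^n=x^n)$ over all messages $i$ and all $x^n$ that are easy for $i$. Using the claim, \eqref{eq source}, and \eqref{eq pad},
\begin{align*}
& \mathbf{P}\big(X^n \in {\cal A}, \; d_\sigma(I,X^n) \leq D_0-3t\big) \\
& \quad \leq 2^{n(H+\epsilon)} \cdot 2^{n(h-5\epsilon)} \cdot 2^{-n(H-\epsilon)} \cdot \frac{2}{K} \\
& \quad \leq 2 \cdot 2^{-n\epsilon}.
\end{align*}
Adding \eqref{eq error}, we find that for every strategy $\sigma$,
\begin{equation}
\mathbf{P}\big(d_\sigma(I,X^n) \leq D_0-3t\big) \leq \delta_n + 3 \cdot 2^{-n\epsilon}. \label{eq whp}
\end{equation}
The right side is at most $t$. Since $d_\sigma \geq 0$ and $D_0 \leq 1$, it follows that $\mathbf{E} \, d_\sigma(I,X^n) \geq D_0 - 4t$.

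For the finitely many $n$ excluded above, send a constant message. This forces distortion $\min_z \mathbf{E} \, d(X,z) \geq D_0$ and does not affect the limit of the error probability.
\end{IEEEproof}

\smallskip
Inequality \eqref{eq whp} shows that the distortion is forced with high probability as well as in expectation. This is the stronger guarantee obtained by soft covering in \cite{SchielerCuff14}. Notice, however, that when $h \geq 2\epsilon$ a bin inside ${\cal T}(u^n)$ has probability at most $2 \cdot 2^{-n\epsilon}$ under $p(\cdot|u^n)$. A distribution supported on that bin is nearly as far from the memoryless one as total variation allows. The proof needs only that the easy sequences are far fewer than the sequences in a bin.

\section{Binary Source with Hamming Distortion}
\label{section binary}

The count is especially transparent in the example of \cite{Cuff10}, where the source is Bernoulli-$p$ with $0<p<1/2$ and the distortion is Hamming. Let $U$ erase every one, and erase each zero with probability $p/(1-p)$. An erasure then has probability $2p$ and conceals a fair bit, so $h = 2p$ and $D_0 = p$.

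Each bin lies in a subcube of $\{0,1\}^n$ with $m$ free coordinates, where $|m - 2pn| \leq n\epsilon$. Given the message and the strategy, a sequence in this subcube can be rebuilt, one symbol at a time, from the set of free coordinates at which the strategy guesses wrong. Hence at most $\sum_{j \leq k} \binom{m}{j}$ sequences in the bin cost the eavesdropper $k$ or fewer errors. If $k = \lfloor \gamma m \rfloor$ for a fixed $\gamma < 1/2$, and $\epsilon$ is small enough, this is an exponentially small fraction of $K$. The eavesdropper therefore errs on about half of the free coordinates or more, whichever $K$ sequences the greedy step happened to pick. A key rate of $2p$ thus forces distortion arbitrarily close to $p$, the value under perfect secrecy.

\end{document}
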